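\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Goss Zeta Functions with Infinite Splitting Field]{Goss Zeta Functions of Curves with Infinite Splitting Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective geometrically connected curve over a finite field $\F_q$ of characteristic $p$. Let $\infty$ be a closed point of degree $d$ and $A$ the ring of functions regular outside $\infty$. The analogue of the Riemann hypothesis proposed by Goss predicts that, for each $y\in\Z_p$, the zeros of the zeta function $\zeta_A(x,y)$ generate a finite extension of the local field at $\infty$. We disprove this for every curve and every point of degree $d\ge p$: for $y$ in a dense $G_\delta$ subset of $\Z_p$, the simple zeros already generate an infinite extension. When $X=\mathbb P^1$ and $p\mid d$, the conjecture fails at the exponent of the value $\zeta_A(1)$. It follows that the $v$-adic form of the conjecture is false for $\F_q[\theta]$. In the opposite direction, when $q=p$ and $d=1$ we prove the conjecture on a dense open set of exponents, for every curve.
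\end{abstract}

\maketitle

\section*{Introduction}

Locating the zeros of zeta functions is a central problem of number theory. For a global function field $K$ of characteristic $p$ with a distinguished place $\infty$, Goss constructed a zeta function $\zeta_A(x,y)$ with values in characteristic $p$ (cf. \cite[Chapter 8]{G1}). For each $y\in\Z_p$ it is an entire function of $x$, and its special values are closely related to Drinfeld modules and to class groups of cyclotomic function fields.

The first results on its zeros concern $A=\F_q[\theta]$. Wan \cite{Wa} and Diaz-Vargas \cite{DV} for $q=p$, and Sheats \cite{Sh} in general, proved that the zeros are simple and lie on the ``real line'' $K_\infty$. This led Goss to two conjectures for general $L$-series, and in particular for $\zeta_A$ with $A$ arbitrary (cf. \cite[Conjectures 4 and 5]{G2}). The first is that the following holds for every $y\in\Z_p$.
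\begin{center}
$\mathrm{RH}(y)$: \emph{the zeros of $\zeta_A(x,y)$ generate a finite extension of $K_\infty$.}
\end{center}
The second is that almost all zeros are distinguished by their absolute values. Both have versions at finite places.

The second conjecture had to be modified. Goss observed in \cite{G3} that the trivial zeros produce, by passage to a limit, infinitely many ``near-trivial'' zeros which share absolute values. This does not contradict $\mathrm{RH}(y)$, and the finiteness of the field generated by these zeros was left open there. B\"ockle \cite{Bo} determined the distribution of zeros for one elliptic curve. More recently, Kramer-Miller and Upton \cite{KU} treated a corrected form of the second conjecture under the assumption that the curve is ordinary. We know of no earlier counterexample to $\mathrm{RH}(y)$.

Let $d$ be the degree of $\infty$. We prove that if $d\ge p$, then $\mathrm{RH}(y)$ is false for all $y$ in a dense $G_\delta$ subset of $\Z_p$, whatever the curve may be (Theorem \ref{main}). Even the separable degree of the field of zeros is infinite. Thus {\bf for every global function field, the Riemann hypothesis of Goss fails at all but finitely many places $\infty$}. Its $v$-adic form fails for $\F_q[\theta]$ at every prime of degree at least $p$ (Corollary \ref{vadic}). In genus zero with $p\mid d$, one may take $y=-1$ (Theorem \ref{explicit}). On the other hand, if $q=p$ and $d=1$, then $\mathrm{RH}(y)$ holds on a dense open set, for ordinary and non-ordinary curves alike (Theorem \ref{positive}). We do not treat the remaining exponents in that case, nor the range $1<d<p$.

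One step has a counterpart in representation theory. In his classification of irreducible modules with a Borel-stable line, Chen \cite[Lemmas 2.3 and 2.4]{Ch} divides the characters of $\bar\F_p^*$ according to their digit sums. A character with bounded digit sum is a finite product of Galois twists. If the digit sum is unbounded, then many digits occupy positions in a single congruence class. These digits can be used to reach any residue, which forces a certain power sum to be nonzero. We use the same device to reach a prescribed residue in Proposition \ref{nonzero}. That proposition makes all relevant coefficients of $\zeta_A$ nonzero, and this takes the place of ordinarity. Two further digits then create $p$ zeros which approximately satisfy an Artin--Schreier equation of large conductor.

Three other ideas are borrowed. Frobenius twists were treated as independent variables by Pellarin \cite{Pe} (see also \cite{ANT}). Linear independence of exponentials was applied to these series by Sinnott \cite{Si}. The construction of $y$ by successive approximation follows \cite{G3}.

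Section 1 fixes notation and expresses the coefficients of $\zeta_A$ as power sums. Section 2 contains the non-vanishing result and a lemma on Artin--Schreier equations. The main theorem is proved in Section 3. In Section 4 we compute the Newton polygon in two cases and obtain Theorems \ref{explicit} and \ref{positive}.

\section{Zeta Functions and Power Sums}

We recall the definition of the zeta function (see \cite{G1} for background) and compute its coefficients class by class.

\subsection{The zeta function}
Let $X$ be a smooth projective geometrically connected curve of genus $g$ over $\F_q$, with function field $K$ and divisor class number $h$. Let $\infty$ be a closed point of degree $d$, and $A$ the ring of functions regular outside $\infty$. Put $Q=q^d$ and choose a uniformizer $\pi$, so that $K_\infty=\F_Q((\pi))$. Let $\mathbb C_\infty$ be a completed algebraic closure of $K_\infty$, with $\ord\pi=1$. Each $a\in K_\infty^*$ is uniquely the product of an element of $\F_Q^*$, a power of $\pi$, and a $1$-unit $\br a$.

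Let $I$ be a nonzero fractional ideal of $A$, and write $I^k=(a)$ with $k=|\operatorname{Pic}A|$. Then $\br I$ denotes the unique $1$-unit whose $k$-th power is $\br a$. Let $e$ be the largest power of $p$ dividing $|\operatorname{Pic}A|$, and set
$$t=\pi^{1/e},\qquad\mathcal O=\F_Q[[t]],\qquad\Bbbk=\F_Q((t)).$$
We have $\br I\in1+t\mathcal O$. For $y\in\Z_p$ define
$$\zeta_A(x,y)=\sum_{0\ne I\subset A}\br I^yx^{\deg I}=\sum_{n\ge0}a_n(y)x^n\in\mathcal O[[x]].$$
The variables used by Goss are $x^{-1}$ and $-y$. Changing $\pi$ multiplies $x$ by an element of $\Bbbk^*$, so it does not affect $\mathrm{RH}(y)$. By Weierstrass preparation, a zero of a nonzero entire series over a complete field is algebraic over that field, and it is separable if its multiplicity is prime to $p$.

\subsection{Power sums}
Write $\ell(j)$ for the sum of the base $q$ digits of an integer $j\ge0$. The map $b\mapsto b^j$ is a product of $\ell(j)$ maps which are $\F_q$-linear. The next lemma is classical.

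\begin{Lem}\label{sum}
Let $V$ be an $\F_q$-space of dimension $m\ge1$.

\noindent{\rm(i)} If $\lambda_1,\dots,\lambda_r$ are affine maps from $V$ to a commutative $\F_q$-algebra and $r<m(q-1)$, then $\sum_V\lambda_1\cdots\lambda_r=0$.

\noindent{\rm(ii)} If $\lambda_1,\dots,\lambda_m$ is a $\Bbbk$-basis of $\operatorname{Hom}_{\F_q}(V,\Bbbk)$, then $\sum_V(\lambda_1\cdots\lambda_m)^{q-1}\ne0$.
\end{Lem}
\begin{proof}
Choose coordinates $X_1,\dots,X_m$. The sum of a monomial over $V$ is $(-1)^m$ if all its exponents are positive multiples of $q-1$, and is zero otherwise. This gives (i). In (ii), the polynomial $(\lambda_1\cdots\lambda_m)^{q-1}$ is not in the ideal $(\lambda_1^q,\dots,\lambda_m^q)=(X_1^q,\dots,X_m^q)$. The only monomial of degree $m(q-1)$ outside this ideal is $(X_1\cdots X_m)^{q-1}$, so its coefficient is nonzero.
\end{proof}

For $n\ge2g$, fix a set $\mathcal C_n$ of fractional ideals representing the $h$ divisor classes of degree $n$ on $X$. For $\cc\in\mathcal C_n$, the space
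$$H_\cc=\{b\in\cc^{-1}\mid\ord b\ge0\}$$
has dimension $n+1-g$ by Riemann--Roch. We expand its elements as $b=\sum_{k\ge0}b_k\pi^k$ with $b_k\in\F_Q$. The integral ideals of degree $n$ are the $b\cc$ with $b_0\ne0$, each obtained $q-1$ times, and
\begin{equation}\label{ideal}
\br{b\cc}=\br\cc\,b/b_0.
\end{equation}
For integers $j\ge0$ and $0\le R,R'<Q$, put (with $0^0=1$)
$$S_n(j;R,R')=\sum_{\cc\in\mathcal C_n}\br\cc^j\sum_{b\in H_\cc}b^j\,b_0^R\,b_1^{R'}.$$
Then (\ref{ideal}) gives
\begin{equation}\label{coef}
a_n(j)=-S_n(j;R,0)\quad\text{if } R>0\text{ and }R\equiv-j\pmod{Q-1}.
\end{equation}
By Lemma \ref{sum} (i), $\zeta_A(x,j)$ is a polynomial, and for large $n$ we have $a_n(j)=0$ whenever $j<q^{n-g-d}$. Since $a_n(y)$ modulo $t^{q^\nu}$ depends only on $y$ modulo $q^\nu$, it follows that $\ord a_n(y)\ge q^{n-g-d}/e$ for large $n$ and all $y$. Hence $\zeta_A(x,y)$ is entire in $x$, and it is continuous in $y$, uniformly for bounded $x$.

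\begin{Ex}\label{line}
Let $K=\F_q(\theta)$, let $\infty$ be the zero of a monic irreducible polynomial $P$ of degree $d$, and take $\pi=P$. Let $\alpha\in\F_Q$ be the residue of $\theta$. An ideal $I$ of $A$ consists of the zeros of a monic polynomial $a$ prime to $P$ together with a multiple of the pole of $\theta$. We have $I^d=(a^d/P^{\deg I})$, so $\br I=a(\theta)/a(\alpha)$. Therefore
\begin{equation}\label{Padic}
(1-x)\zeta_A(x,y)=\zeta_P(x,y):=\sum_{a\text{ monic},\ P\nmid a}\bigl(a(\theta)/a(\alpha)\bigr)^yx^{\deg a}.
\end{equation}
The right side is the $P$-adic zeta function of $\F_q[\theta]$, on the branch with trivial tame character.

Take $q=2$ and $P=\theta^3+\theta+1$. The summands for $y=3$ and $y=11$ are
$$a(\theta)a(\theta^2)a(\alpha^4)\quad\text{and}\quad a(\theta)a(\theta^2)a(\theta^8)a(\alpha)a(\alpha^2).$$
So $\zeta_P(x,3)$ and $\zeta_P(x,11)$ have degrees $3$ and $5$, their leading coefficients being Vandermonde determinants. Both reduce to $1-x^3$ modulo $P$. Thus the single digit $8$ creates exactly two zeros with $|x|>1$, although $d=3$. The cause is the borrowing in the binary subtraction $4-1=3$, which takes place in the exponent of $a(\alpha)$.
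\end{Ex}

\section{Key Observations}

For $f\in\Bbbk$, we denote by $f(u)$ the series obtained on replacing $t$ by $u$. In particular $f(t^{Q^n})=f^{Q^n}$. The first lemma says that distant digits behave like independent variables.

\begin{Lem}\label{special}
Let $0\ne G\in\mathcal O[[t_1,\dots,t_r]]$ and $\nu\ge0$. There are integers $\nu<n_1<\dots<n_r$ with $G(t^{Q^{n_1}},\dots,t^{Q^{n_r}})\ne0$.
\end{Lem}
\begin{proof}
Regard $G$ as a series in $t_2,\dots,t_r$ and choose a nonzero coefficient in $\mathcal O[[t_1]]$. It has no zero in a punctured neighbourhood of $0$, so it does not vanish at $t^{Q^{n_1}}$ for large $n_1$. Now use induction on $r$.
\end{proof}

The second lemma prevents cancellation between divisor classes. For $\cc\in\mathcal C_n$, let $W_\cc\subset\mathcal O$ be the $\F_Q$-span of $\br\cc H_\cc$. Since $\F_Q\otimes_{\F_q}K$ is a field, we have $W_\cc\simeq\F_Q\otimes_{\F_q}H_\cc$. Unmarked tensor products are over $\F_Q$.

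\begin{Lem}\label{separate}
If $r\ge h$, the sum of the subspaces $W_\cc^{\otimes r}$ $(\cc\in\mathcal C_n)$ of $\mathcal O^{\otimes r}$ is direct.
\end{Lem}
\begin{proof}
Suppose that $W_\cc\cap W_{\cc'}\ne0$. Then $f=\br\cc/\br{\cc'}$ lies in $K\F_Q$. In additive notation, $h(\cc-\cc')$ is the divisor of some $a\in K^*$ with $\ord a=0$, and $f^h=\br a$ is a constant multiple of $a$. So $\cc-\cc'$ is the divisor of $f$ on $X_{\F_Q}$. By Hilbert's Theorem 90 it is principal on $X$, whence $\cc=\cc'$.

Now fix $\cc$. Assign a different tensor factor to each $\cc'\ne\cc$, and apply the projection $\mathcal O\to\mathcal O/W_{\cc'}$ in that factor. The resulting map kills every $W_{\cc'}^{\otimes r}$ with $\cc'\ne\cc$ and is injective on $W_\cc^{\otimes r}$.
\end{proof}

\begin{Prop}\label{nonzero}
Let $\mathcal U\subset\Z_p$ be open and nonempty. In any prescribed class modulo $Q-1$ there is a positive integer $j\in\mathcal U$, with $\ell(j)\ge(q-1)(g+1)$, such that $S_n(j;R,R')\ne0$ whenever $0\le R,R'<Q$ and
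$$\ell(j)+\ell(R)+\ell(R')=(q-1)(n+1-g).$$
\end{Prop}
\begin{proof}
Choose $0\le j_0<q^\nu$ with $j_0+q^\nu\Z_p\subset\mathcal U$. Choose an integer
$$r\ge\max\{h,\ (q-1)(g+2d+\nu)\}$$
such that $j_0+r$ is in the prescribed class. There are finitely many triples $(R,R',n)$ with
$$\ell(j_0)+r+\ell(R)+\ell(R')=(q-1)m,\qquad m=n+1-g.$$
For each of them consider
$$G=\sum_{\cc\in\mathcal C_n}\br\cc^{j_0}\sum_{b\in H_\cc}b^{j_0}b_0^Rb_1^{R'}\prod_{i=1}^r(\br\cc b)(t_i)\in\mathcal O[[t_1,\dots,t_r]].$$
We show that $G\ne0$. The term indexed by $\cc$ is the image of a tensor $T_\cc\in\Bbbk\otimes W_\cc^{\otimes r}$ under the injection $\Bbbk\otimes\mathcal O^{\otimes r}\to\Bbbk[[t_1,\dots,t_r]]$. By Lemma \ref{separate}, it suffices to prove that $T_\cc\ne0$.

Since $n-2d\ge2g-1+\nu$, the map $H_\cc\to\F_Q^2$, $b\mapsto(b_0,b_1)$, is onto, and its kernel has dimension at least $\nu$. The maps $b\mapsto b^{q^i}$ $(0\le i<\nu)$ are linearly independent over $\Bbbk$ on this kernel, because a nonzero polynomial of degree less than $q^\nu$ has fewer than $q^\nu$ roots. The maps $b_0^{q^i}$, $b_1^{q^i}$ $(0\le i<d)$ are linearly independent on $\F_Q^2$. Hence these $\nu+2d$ maps extend to a basis $\lambda_1,\dots,\lambda_m$ of $\operatorname{Hom}_{\F_q}(H_\cc,\Bbbk)$.

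The function $b^{j_0}b_0^Rb_1^{R'}$ is a monomial in the $\lambda_i$ of degree $(q-1)m-r$, with all exponents at most $q-1$. So there are $\mu_1,\dots,\mu_r\in\{\lambda_1,\dots,\lambda_m\}$ with
$$b^{j_0}b_0^Rb_1^{R'}\mu_1\cdots\mu_r=(\lambda_1\cdots\lambda_m)^{q-1}.$$
Each $\mu_i$ defines an $\F_Q$-linear map $W_\cc\to\Bbbk$. Contracting $T_\cc$ with these maps gives $\br\cc^{j_0}\sum_{H_\cc}(\lambda_1\cdots\lambda_m)^{q-1}$, which is nonzero by Lemma \ref{sum} (ii). Thus $G\ne0$.

Apply Lemma \ref{special} to the product of the series $G$, and put $j=j_0+\sum_iQ^{n_i}$. Then $j\in\mathcal U$, $j\equiv j_0+r\pmod{Q-1}$ and $\ell(j)=\ell(j_0)+r$. Each $G$ specializes to the corresponding $S_n(j;R,R')$.
\end{proof}

The last lemma will show that certain zeros leave every finite extension.

\begin{Lem}\label{AS}
Let $E$ be a finite extension of $\Bbbk$, and let $\tau,\phi_1,\dots,\phi_e\in E$ with $0<|\tau|<1$. Assume that $\psi=\sum_{p^i\le e}\phi_{p^i}^{1/p^i}$ is not algebraic over $\F_p$. Then there are no $w_n\in E$, indexed by infinitely many positive integers $n$, for which
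$$w_n^p-w_n-\sum_{l=1}^e\phi_l\tau^{-lp^n}$$
is bounded.
\end{Lem}
\begin{proof}
We may enlarge $E$ so that it contains all $\phi_l^{1/e}$. Modulo the additive group $\{w^p-w\mid w\in E\}$, every element is congruent to its $p$-th power. We may therefore replace the sum by
$$\sum_{p\nmid l}\psi_l\tau^{-lp^n},\qquad\psi_l=\sum_{lp^i\le e}\phi_{lp^i}^{1/p^i}.$$
If $\psi_l$ is algebraic over $\F_p$, its term is congruent to $\psi_l^{1/p^n}\tau^{-l}$, which is bounded. Otherwise $\psi_l=\gamma_l^{p^{i_l}}$ with $\gamma_l\in E\setminus E^p$, and for $n>i_l$ its term is congruent to $\gamma_l\tau^{-lp^{n-i_l}}$. Let $\Psi_n$ be the sum of the terms of this second kind. There is at least one, since $\psi_1=\psi$.

Let $\partial$ be differentiation with respect to a uniformizer of $E$. It kills $p$-th powers, and $\partial\gamma_l\ne0$. The numbers $l/p^{i_l}$ are distinct, so the same term dominates in $\Psi_n$ and in $\partial\Psi_n$. Hence $|\Psi_n|\to\infty$, and $|\partial\Psi_n|/|\Psi_n|$ is eventually a positive constant. Suppose that $w_n^p-w_n-\Psi_n$ is bounded. Then $|w_n|=|\Psi_n|^{1/p}$ and $|\partial w_n|=|\partial\Psi_n|$ for large $n$. This is impossible, because $|\partial w|/|w|$ is bounded on $E^*$.
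\end{proof}

\section{Construction of zeros outside a finite extension}

In this section $d\ge p$. Fix a nonempty open set $\mathcal U\subset\Z_p$, and put
$$(R_0,R)=\begin{cases}(q^{p-1}+q^p,\ q^p-1)&\text{if }d>p,\\(q^{p-1},\ Q-2)&\text{if }d=p.\end{cases}$$
Choose $j\in\mathcal U$ as in Proposition \ref{nonzero}, with $j\equiv-R_0\pmod{Q-1}$. Define $m$ and $N$ by
$$\ell(j)+\ell(R_0)=m(q-1),\qquad N=m+g-1.$$
Note that $N\ge2g$.

Let $\Lambda=\mathcal O[[u_1,u_2]]$ and $\eta_i=u_i^e$. The constant term of an element of $\Lambda$ means its value at $u_1=u_2=0$. For $f\in\Bbbk$, let $f^\sigma$ be obtained by raising the coefficients of $f$ to the power $q^{p-1}$. Set
$$\chi(I)=\br I^j\cdot\br I^\sigma(u_1)\cdot\br I(u_2),\qquad F(x)=\sum_{0\ne I\subset A}\chi(I)x^{\deg I}=\sum_nF_nx^n.$$
Then
\begin{equation}\label{spec}
F(x)=\zeta_A(x,\ j+q^{p-1}Q^{n_1}+Q^{n_2})\quad\text{at }u_1=t^{q^{p-1}Q^{n_1}},\ u_2=t^{Q^{n_2}}.
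\end{equation}
Finally, put $c=0$ if $d>p$, and $c=\pi^j\eta_1$ if $d=p$.

\begin{Lem}\label{factor}
The series $F$ is a polynomial of degree at most $N+p$, and
\begin{equation}\label{division}
z^{N+p}F(1/z)=(z^p-c)L(z)+\eta_2M(z)
\end{equation}
for some $L,M\in\Lambda[z]$ with the following properties.

\noindent{\rm(i)} $L(0)$ and $M'(0)$ have nonzero constant terms.

\noindent{\rm(ii)} $\eta_1$ divides $M(0)$. If $d>p$, then $M(0)/\eta_1$ has nonzero constant term.
\end{Lem}
\begin{proof}
We have $R>0$ and $R\equiv-j-q^{p-1}-1\pmod{Q-1}$. So (\ref{ideal}) gives, for $n\ge N$,
\begin{equation}\label{Fn}
F_n=-\sum_{\cc\in\mathcal C_n}\chi(\cc)\sum_{k,l\ge0}\eta_1^k\eta_2^l\sum_{b\in H_\cc}b^j\,b_k^{q^{p-1}}\,b_l\,b_0^R.
\end{equation}
Here $\dim H_\cc=m+n-N$. Using $b_0^Q=b_0$, we rewrite the innermost summand and count its $\F_q$-linear factors:
$$
\begin{array}{l|l|l}
\text{indices}&\text{summand}&\text{number of factors}\\ \hline
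\text{any }k,l&b^jb_k^{q^{p-1}}b_lb_0^R&(m+p)(q-1)\\
k=0&b^jb_lb_0^{R_0-1}&(m+p-1)(q-1)\\
k=l=0&b^jb_0^{R_0}&m(q-1)\\
l=0,\text{ when }d>p&b^jb_k^{q^{p-1}}b_0^{q^p}&m(q-1)
\end{array}
$$
Apply Lemma \ref{sum} (i). The first row shows that $F_n=0$ for $n>N+p$, and the second that $\eta_1\mid F_{N+p}$. The second and third give
\begin{equation}\label{lead}
\begin{aligned}
F_N(0,0)&=-S_N(j;R_0,0),\\
F_{N+p-1}(0,u_2)&\equiv-\eta_2\,S_{N+p-1}(j;R_0-1,1)\pmod{u_2\eta_2}.
\end{aligned}
\end{equation}
Both power sums are nonzero by the choice of $j$.

Divide $z^{N+p}F(1/z)$ by $z^p-c$, with quotient $L$. We claim that the remainder is divisible by $\eta_2$.

\smallskip
\noindent{\bf Case 1}: $d>p$. The last row shows that $\eta_2\mid F_n$ for $n>N$, which is the claim. Moreover, only the terms with $k,l\ge1$ contribute to $F_{N+p}$. Hence $F_{N+p}/\eta_1\eta_2$ has constant term $-S_{N+p}(j;R,q^{p-1}+1)\ne0$. This proves the second part of (ii).

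\smallskip
\noindent{\bf Case 2}: $d=p$. We use the usual argument for trivial zeros. Work in $(\Lambda/\eta_2\Lambda)[1/t,1/u_1]$, which contains $\Lambda/\eta_2\Lambda$. Let $\cc$ be a fractional ideal, and let $b\in\cc^{-1}$ have order $-k$. Then $\deg b\cc=\deg\cc+pk$. Since $Q-1$ divides $j+q^{p-1}$ and $\br b(u_2)=1$ in this ring, we have
$$\chi(b\cc)=\chi(\cc)\,c^k\,b^j\,b^\sigma(u_1).$$
Let $\Sigma_k$ be the sum of $b^jb^\sigma(u_1)$ over all $b\in\cc^{-1}$ with $\ord b\ge-k$. It vanishes for large $|k|$, by Lemma \ref{sum} (i) when $k>0$ and trivially when $k<0$. The class of $\cc$ in $\operatorname{Pic}A$ contributes to $F$ the amount
\begin{align*}
&-\chi(\cc)x^{\deg\cc}\sum_k(\Sigma_k-\Sigma_{k-1})(cx^p)^k\\
&\qquad=-(1-cx^p)\,\chi(\cc)x^{\deg\cc}\sum_k\Sigma_k(cx^p)^k.
\end{align*}
So $F/(1-cx^p)$ is a polynomial modulo $\eta_2$. Its degree is at most $N$, because $c$ is not a zero divisor modulo $\eta_2$. The claim follows.

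\smallskip
In both cases write the remainder as $\eta_2M$. Since $\eta_1\mid c$, equation (\ref{division}) gives
$$L(0)\equiv F_N,\quad\eta_2M'(0)\equiv F_{N+p-1},\quad\eta_2M(0)\equiv F_{N+p}\equiv0\pmod{\eta_1}.$$
Together with (\ref{lead}), this proves the remaining assertions.
\end{proof}

\begin{Prop}\label{escape}
For every finite extension $E\subset\mathbb C_\infty$ of $\Bbbk$, there is a positive integer $j'\in\mathcal U$ such that $\zeta_A(x,j')$ has a simple zero outside $E$.
\end{Prop}
\begin{proof}
We take $j'=j+q^{p-1}Q^{n_1}+Q^{n_2}$, with $n_1$ large and $n_2$ much larger.

\smallskip
\noindent{\bf Step 1}: {\it The choice of $n_1$.}
Put $u_1=s_1^p$ and $u_2=s_2^{p-1}$. Let $\mathcal R$ be the ring of power series in $s_1,s_2$ which converge near the origin and have coefficients in some finite extension of $\Bbbk$. A series with nonzero constant term is a unit of $\mathcal R$ and has a $(p-1)$-th root in $\mathcal R$.

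Let $z_0=c^{1/p}\in\mathcal R$. Thus $z_0=0$ if $d>p$, and $z_0=\pi^{j/p}s_1^e$ if $d=p$. Set
$$\rho(z)=M(z)/L(z),\qquad\rho_0=\rho(z_0),\qquad\rho_1=\rho'(z_0).$$
By Lemma \ref{factor}, $L(z_0)$ and $\rho_1$ are units. Moreover $\rho_0$ is $s_1^\mu$ times a unit, where $\mu=pe$ if $d>p$ and $\mu=e$ if $d=p$. Indeed, in the latter case $M(z_0)\equiv M'(0)z_0$ modulo $s_1^{2e}$. Put $\beta=s_2^e(-\rho_1)^{1/(p-1)}$. Then
\begin{equation}\label{beta}
\beta^{p-1}=-\eta_2\rho_1,\qquad\frac{\rho_0}{\rho_1\beta}=s_1^\mu s_2^{-e}\sum_{i\ge0}U_i(s_1)s_2^i,\qquad U_0(0)\ne0.
\end{equation}
Let $\phi_l=s_1^\mu U_{e-l}(s_1)$ for $1\le l\le e$. For small $s_1\ne0$, the term $\phi_e^{1/e}$ dominates the sum $\psi=\sum_{p^i\le e}\phi_{p^i}^{1/p^i}$, and $0<|\psi|<1$. Then $\psi$ is not algebraic over $\F_p$.

Specialize $u_1$ as in (\ref{spec}), and fix $n_1$ large enough for this to hold. We also require that $j+q^{p-1}Q^{n_1}\in\mathcal U$, and that the units above converge and have constant absolute value on a polydisc containing $(s_1,0)$. Choose $\tau$ with $\tau^{p-1}=t$ and put $s_2=\tau^{Q^{n_2}}$. From now on $n_2\to\infty$, and implied constants do not depend on $n_2$. Note that $z_0$ is now a fixed element of $\mathbb C_\infty$.

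\smallskip
\noindent{\bf Step 2}: {\it An Artin--Schreier equation for a zero.}
The polynomial (\ref{division}) is monic, and at $s_2=0$ it has $z_0$ as a root of multiplicity $p$. So it has $p$ roots tending to $z_0$. Let $z$ be one of them. Then
\begin{equation}\label{root}
(z-z_0)^p+\eta_2\rho(z)=0.
\end{equation}
For large $n_2$ it follows that $|z-z_0|=|\eta_2\rho_0|^{1/p}$ and $z\ne0$. The left side of (\ref{root}) has derivative $\eta_2\rho'(z)\ne0$. Hence $1/z$ is a simple zero of $\zeta_A(x,j')$.

We have $\rho(z)=\rho_0+\rho_1(z-z_0)+O(|\eta_2|^{2/p})$. Substitute $z-z_0=\beta w$ in (\ref{root}) and divide by $\beta^p=-\eta_2\rho_1\beta$. This gives
$$w^p-w=\frac{\rho_0}{\rho_1\beta}+O\bigl(|\eta_2|^{\frac2p-\frac1{p-1}}\bigr).$$
Since $2/p\ge1/(p-1)$, we conclude from (\ref{beta}) that
$$w^p-w=\sum_{l=1}^e\phi_l\tau^{-lQ^{n_2}}+O(1).$$

\smallskip
\noindent{\bf Step 3}: {\it Conclusion.}
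A single finite extension $E'$ of $E$ contains $\tau$, $z_0$, the $\phi_l$, and the values of $\beta$ for all large $n_2$. If $z\in E$, then $w\in E'$. By Lemma \ref{AS} this happens for only finitely many $n_2$.
\end{proof}

\begin{Thm}\label{main}
Let $X$ be any smooth projective geometrically connected curve over $\F_q$, and assume that $\deg\infty\ge p$. There is a dense $G_\delta$ subset of $\Z_p$ on which the simple zeros of $\zeta_A(x,y)$ generate an infinite separable extension of $\Bbbk$. In particular, $\mathrm{RH}(y)$ is false for all $y$ in this subset.
\end{Thm}
\begin{proof}
For a finite separable extension $E\subset\mathbb C_\infty$ of $\Bbbk$, let $\Omega_E$ be the set of $y$ such that $\zeta_A(x,y)$ has a simple zero outside $E$. A simple zero persists and moves continuously with $y$, by Hensel's lemma. Since $E$ is closed, $\Omega_E$ is open. It is dense by Proposition \ref{escape}, as $\mathcal U$ was arbitrary. By Krasner's lemma there are countably many $E$. Baire's theorem shows that $\bigcap_E\Omega_E$ is dense. For $y$ in this intersection the simple zeros are separable over $\Bbbk$, and no $E$ contains them all.
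\end{proof}

\begin{Rem}
Let $d>p$. In Step 2 the $p$ roots tending to $0$ have the same absolute value, and the other roots stay away from $0$. So the Newton polygon of $\zeta_A(x,j')$ has a side of length exactly $p$ with arbitrarily large slope. This is an open condition on the exponent. Hence, on a dense $G_\delta$ set, infinitely many sides have length $p$. The reader comparing with \cite{KU} should note that, even for $X=\mathbb P^1$, it is therefore not true that almost all slopes have multiplicity $d$ for every $y$. Example \ref{line} shows the mechanism in a case which can be checked by hand. No result of \cite{KU} is used here.
\end{Rem}

Applying Theorem \ref{main} to (\ref{Padic}), we obtain the following.

\begin{Cor}\label{vadic}
Let $P$ be a prime of $\F_q[\theta]$ of degree at least $p$. For $y$ in a dense $G_\delta$ subset of $\Z_p$, the zeros of the $P$-adic zeta function $\zeta_P(x,y)$ generate an extension of $\F_q(\theta)_P$ of infinite separable degree.
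\end{Cor}

\section{Description of zeros in two explicit cases}

The exponents constructed above have long gaps between their digits. We first show that the conjecture can also fail at $y=-1$, the exponent belonging to the value $\zeta_A(1)$.

\begin{Thm}\label{explicit}
In the setting of Example \ref{line}, assume that $p\mid d$. Then infinitely many zeros of $\zeta_A(x,-1)$ are separable over $K_\infty$, and each finite separable extension of $K_\infty$ contains only finitely many zeros. In particular, $\mathrm{RH}(-1)$ is false.
\end{Thm}
\begin{proof}
It suffices to treat $Z(x)=\zeta_P(x,-1)=\sum_nc_nx^n$. We use the known formula (cf. \cite{AP})
\begin{equation}\label{closed}
\sum_{a\text{ monic},\ \deg a=n}\frac{a(T)}{a(\theta)}=\prod_{i=0}^{n-1}\frac{T-\theta^{q^i}}{\theta-\theta^{q^{i+1}}}.
\end{equation}
Indeed, the left side vanishes at $T=\theta^{q^i}$ for $i<n$ by Lemma \ref{sum} (i), and the coefficients of $T^n$ agree by Carlitz's evaluation of $\sum1/a$ in \cite{Ca}. The coefficient $c_n$ is the value of (\ref{closed}) at $T=\alpha$.

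We have $\ord(\alpha-\theta^{q^i})=q^i$ if $d\mid i$, and $\ord(\theta-\theta^{q^{i+1}})=1$ if $d\mid i+1$. All other factors are units. Put $\lambda_k=c_{dk+d}/c_{dk}$. Then
$$\ord(c_{dk+i}/c_{dk})=Q^k\quad(0<i<d),\qquad\ord\lambda_k=Q^k-1.$$
So the sides of the Newton polygon lie over the intervals $[dk,dk+d]$ and have slopes $(Q^k-1)/d$. Let $x_k$ be a zero belonging to the $k$-th side, with $k\ge1$. In the sum $Z(x_k)/c_{dk}x_k^{dk}$, every term other than $1$ and $\lambda_kx_k^d$ has order at least $(Q^k-Q^{k-1})/d$. Hence
$$\lambda_kx_k^d\longrightarrow-1\qquad(k\to\infty).$$

Suppose that a finite separable extension $E$ of $K_\infty$ contains such an $x_k$ for infinitely many $k$. The derivation $\partial=\pi\,\mathrm d/\mathrm d\pi$ extends continuously to $E$. So the logarithmic derivative of $\lambda_kx_k^d$ tends to $0$. But $p\mid d$, so it equals $\partial\lambda_k/\lambda_k$, which is congruent to $Q^k-1=-1$ modulo $\pi$. This contradiction proves the second assertion.

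For the first, suppose that only finitely many zeros have multiplicity prime to $p$. The product expansion of $Z$ then shows that $xZ'/Z=B/C$ for polynomials $B$ and $C\ne0$ over $\mathbb C_\infty$. Write $B=\sum_{l=0}^rB_lx^{r-l}$ and $C=\sum_{l=0}^rC_lx^{r-l}$. Comparing coefficients of $x^{n+r}$ in $CxZ'=BZ$ gives
$$\sum_{l=0}^r\bigl((n+l)C_l-B_l\bigr)\Pi_l(\theta^{q^n})=0,\qquad\Pi_l(T)=\prod_{i=0}^{l-1}\frac{\alpha-T^{q^i}}{\theta-T^{q^{i+1}}}.$$
When $n$ runs through a class modulo $p$, the coefficients are fixed and $\theta^{q^n}$ takes infinitely many values. The rational functions $\Pi_l$ have distinct degrees, so they are linearly independent. Hence $(n+l)C_l=B_l$ for all $n$ and $l$. This forces $C=0$, a contradiction.
\end{proof}

Proposition \ref{nonzero} also gives a positive result. For $A=\F_p[\theta]$, the estimate of weights in the next proof is that of \cite{DV}.

\begin{Thm}\label{positive}
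Assume that $q=p$ and $d=1$, with $X$ arbitrary. For all $y$ in a dense open subset of $\Z_p$, all but finitely many zeros of $\zeta_A(x,y)$ are simple, have distinct absolute values, and lie in $\Bbbk$. In particular, $\mathrm{RH}(y)$ holds on this subset.
\end{Thm}
\begin{proof}
By Proposition \ref{nonzero} and (\ref{coef}), every nonempty open set contains an integer $j$ with $\ell(j)=m(p-1)$, $m>g$ and $a_{g+m}(j)\ne0$. Choose $\nu$ so that
$$\delta:=\min\{p^\nu-j,\ p^\nu/e\}>\ord a_{g+m}(j).$$
We prove the assertion for every $y\equiv j\pmod{p^\nu}$. We may assume that $y$ is not a nonnegative integer. Write $y=\sum_{i\ge1}y_i$, where $y_1\le y_2\le\cdots$ are powers of $p$, each occurring at most $p-1$ times. Put $Y_l=\sum_{i\le l(p-1)}y_i$, so that $Y_m=j$. Call $i$ low if $i\le m(p-1)$, and high otherwise. For high $i$ we have $p^\nu\mid y_i$.

Fix an ideal class. Let $d_1<d_2<\cdots$ be the degrees of its integral ideals, and choose such an ideal $I_l$ of degree $d_l$. By Riemann--Roch, $d_l\le l+g-1$, with equality for $l>g$. Put $f_l=\pi^{l+g-1-d_l}\br{I_l}\in\mathcal O$, which is a $1$-unit for $l>g$. For $k\ge m$, the class contributes to $a_{g+k}(y)$ the sum
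\begin{equation}\label{expand}
\sum_{v\in\F_p^k}\Bigl(f_{k+1}+\sum_{l=1}^kv_l\pi^{k+1-l}f_l\Bigr)^y=(-1)^k\sum_\varphi\pi^{w_1+\dots+w_k}\prod_if_{\varphi(i)}^{y_i}.
\end{equation}
Here $\varphi$ runs over the maps from the set of indices to $\{1,\dots,k+1\}$ for which $|\varphi^{-1}(l)|$ is a finite positive multiple of $p-1$ for each $l\le k$, and $w_l=\sum_{\varphi(i)\le l}y_i$.

Let $m\le l\le k$. The sum $w_l$ has at least $l(p-1)$ terms, so its high terms contribute at least $Y_l-j$. If they contribute exactly this amount, then all low indices occur and $w_l=Y_l$. Otherwise $w_l\ge Y_l+p^\nu-j$.

Consider the maps with $w_l=Y_l$ for all $m\le l\le k$. Such a map consists of two independent choices. On the low indices it is any map occurring in (\ref{expand}) for $a_{g+m}(j)$. On the high indices it assigns $m+1,\dots,k$ to successive blocks of $p-1$ indices and $k+1$ to the rest, up to permuting indices with equal $y_i$. The number of these assignments is a product of multinomial coefficients with upper entries less than $p$, so it is prime to $p$. The high indices contribute a factor congruent to $1$ modulo $t^{p^\nu}$ to the product in (\ref{expand}). Summing over the classes, we obtain
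$$a_{g+k}(y)=\pi^{Y_{m+1}+\dots+Y_k}\bigl(\kappa_k\,a_{g+m}(j)+\varepsilon_k\bigr),\qquad\kappa_k\in\F_p^*,\quad\ord\varepsilon_k\ge\delta.$$
Thus $\ord a_{g+k}(y)-\ord a_{g+k-1}(y)=Y_k$ for all $k>m$. These integers are strictly increasing. So all but finitely many sides of the Newton polygon have length one, and each such side gives a simple zero in $\Bbbk$.
\end{proof}

For $q=2$, Theorems \ref{main} and \ref{positive} together cover every ring $A$.

\begin{Cor}
Let $q=2$. If $\infty$ is a rational point, then $\mathrm{RH}(y)$ holds on a dense open subset of $\Z_p$. Otherwise it fails on a dense $G_\delta$ subset.
\end{Cor}

\end{document}
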